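\documentclass[12pt,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Dif}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\oG}{\overline{G}}
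\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Partial holomorphy with application to UQ]{Partial holomorphy of elliptic PDEs\\ with non-analytic nonlinearities,\\ with application to UQ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Dirichlet problems for nonlinear elliptic equations whose domain and nonlinearity are uncertain, and which are not analytic with respect to the unknown. We prove that, in coordinates which follow its level sets, a nondegenerate Morse solution depends holomorphically on the data once its finitely many critical values are treated as independent variables. Two derivatives of the nonlinearity suffice. For $s$-Gevrey nonlinearities, a variant holds for arbitrary interior critical sets. For $p$-summable parametric inputs, we deduce approximation rates arbitrarily close to $1/p-1$ and, under a further condition on the leading parameters, quadrature rates arbitrarily close to $2/p-1$. These are the rates known for analytic problems. They hold for every $s$, and for Morse solutions already under finite smoothness, although polynomial chaos can lose every algebraic rate when $sp>1$.
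\end{abstract}

\maketitle

\section{Introduction}
In uncertainty quantification (UQ), the data of a partial differential equation (PDE) are often expanded as $d_0+\sum_j y_jd_j$, with countably many bounded parameters $y_j$ and with $(\|d_j\|)_j\in\ell^p$ for some $p<1$. If the solution is a holomorphic function of the data, then $N$ solves of the PDE give a uniform approximation with rate $1/p-1$, see \cite{CCS15,CD15}, and a quadrature with any rate below $2/p-1$, see \cite{ZS20}. For random domains, one obtains holomorphy by pulling the equation back to a fixed domain \cite{CSZ18,HPS16,HS26,XT06}. This requires the equation to be analytic in all of its arguments.

Many nonlinearities are not analytic, for example material laws fitted by splines, reaction terms with a threshold, or random functions of finite smoothness. Harbrecht, Schmidlin and Schwab \cite{HSS} proved a Gevrey class implicit mapping theorem. They concluded that a semilinear problem with an $s$-Gevrey nonlinearity depends $s$-Gevrey smoothly on its domain, and proposed these bounds as a basis for analysing collocation, polynomial chaos and quadrature. Gevrey parametrisations are also studied in \cite{CL23,CL24,DKSZ25,DLC26}. However, the range of $p$ in which such bounds are useful shrinks as $s$ grows, cf.\ \cite{CL23}. Finite Fr\'echet smoothness by itself guarantees no algebraic rate at all, see \cite{BFN26}. Sharper derivative bounds cannot remove this difficulty: we show that, for $sp>1$, the best $n$-term Legendre approximation of a monotone semilinear problem may fail to converge algebraically.

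In this article, we show that the non-analytic part of the dependence can be separated from the rest. Let $u^\star$ be a nominal solution and seek nearby solutions in the form $u^\star\circ\chi^{-1}$. The nonlinearity is then evaluated only at the fixed function $u^\star$, so that the equation for the unknown mapping $\chi$ is holomorphic. This ansatz cannot change the critical values of $u^\star$. For a Morse function, that turns out to be the only obstruction. The data-to-solution mapping is therefore holomorphic up to finitely many scalar variables, which are cheap to resolve.

Using the solution as a coordinate is the classical partial hodograph method \cite{KN77}, and it yields the analyticity of regular level sets \cite{KN15}. The ansatz $u^\star\circ\chi^{-1}$ is used for steady fluids in \cite{CDG21,WV05}, where the nonlinearity is adjusted to the new domain. The closest results are due to Danielski and Shnirelman \cite{DS24} and to Danielski \cite{Dan24}. They prove that the level lines of planar solutions of $\Delta u=F(u)$ depend analytically on a finitely smooth $F$ and on an analytic boundary. The first paper works near the parallel flow in a channel. The second works near $u=|x|^2$ in a disc, where a dilation compensates for fixing the critical value. We take over their principle and establish it for fully nonlinear equations in any dimension, on $C^{2,\theta}$-domains of any topology, near nominal solutions with any number of extrema and saddles. Admitting boundaries of finite smoothness is essential for the usual algebraically decaying expansions. To our knowledge, the version for degenerate critical sets and the consequences for UQ have no earlier counterpart.

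\subsection{Layout}
Section~\ref{sec:abstract} collects the abstract tools, namely a partially holomorphic implicit mapping theorem and a sparse approximation result. In Section~\ref{sec:PDE}, we construct a residual equation to which they apply, and prove the main result, Theorem~\ref{thm:main}. Section~\ref{sec:UQ} derives convergence rates and specialises them to a semilinear model problem. Section~\ref{sec:conclusion} discusses the scope of the results.

\subsection{Contributions}
We treat equations $\fF(u,x,\nabla u,\nabla^2u)=0$ that are analytic in the last three arguments, and solutions with an invertible linearisation and without critical points on the boundary.
\begin{enumerate}
\item If $\fF$ is $C^2$ in $u$ and the solution is a Morse function with $\mu$ critical points, then the level set coordinates and all integral output functionals are holomorphic in the domain and in $\fF$, up to $\mu$ real variables (Theorem~\ref{thm:main}).
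\item Every uniform approximation rate below $1/p-1$ is attained by an implicit piecewise polynomial surrogate (Theorem~\ref{thm:approx}). This holds for every Gevrey index without a Morse assumption, and for Morse solutions under finite smoothness.
\item If the critical values are used as integration variables, every quadrature rate below $2/p-1$ is attained under finite smoothness, provided that $\mu$ suitable parameters have a Gevrey density (Theorem~\ref{thm:quad}).
\item Polynomial chaos in the original parameters can lose every algebraic rate when $sp>1$ (Theorem~\ref{thm:lower}).
\end{enumerate}

\subsection{Notation}
We set $\square=[-\frac12,\frac12]^{\mathbb{N}}$ and use the usual notation for finitely supported multi-indices. The letter $K$ stands for constants that may change from line to line, and $\Dif$ for the Fr\'echet derivative. The H\"older exponent $\theta\in(0,1)$ is fixed.

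A mapping $\Psi$ is called $s$-Gevrey on a set if $\|\Dif^n\Psi\|\le K^{n+1}(n!)^s$ holds there for all $n$. We use two results of \cite[Theorems~6 and~7]{HSS}, valid in real Banach spaces for all $s\ge1$. First, the mapping defined implicitly by an $s$-Gevrey residual is locally $s$-Gevrey if the derivative of the residual with respect to the unknown is an isomorphism. Second, compositions of $s$-Gevrey mappings are $s$-Gevrey, with constants that depend only on those of the factors.

\section{Partially holomorphic implicit mappings}\label{sec:abstract}
\subsection{Residual equation}
Let $\cD$ be a complex Banach space with a closed real-linear subspace, whose elements we call real. Let $\cU$ and $\cR$ be complexifications of real Banach spaces, and let $\cC$ be a real Banach space.

A mapping $\Psi$ on a product of open balls $D\times C\subset\cD\times\cC$ is \emph{partially holomorphic of class $C^k$}, $k\ge1$, if it is holomorphic in $d\in D$ and has bounded, continuous real derivatives up to order $k$ in $(d,c)$. It is \emph{of Gevrey class $s$} if it is moreover $s$-Gevrey. The derivatives in $c$ are bounded limits of difference quotients, and hence are holomorphic in $d$. After halving the radius of $D$, Cauchy's estimates give
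\begin{equation}\label{eq:cauchy}
 \|\Dif_d^n\Dif_c^l\Psi\|\le n!\,K^n\sup\|\Dif_c^l\Psi\|\qquad\text{for all }n.
\end{equation}

\begin{proposition}\label{prop:ift}
Let $R(d,\xi,c)\in\cR$ be partially holomorphic near $(d^\star,0,0)\in\cD\times\cU\times\cC$, with holomorphic variable $(d,\xi)$, and real for real arguments. Suppose that $d^\star$ is real, that $R(d^\star,0,0)=0$, and that $\Dif_\xi R(d^\star,0,0)$ is an isomorphism.
\begin{enumerate}
\item The zeros of $R$ near $(d^\star,0,0)$ are given by $\xi=\Xi(d,c)$, where $\Xi$ is partially holomorphic of the same class on a product of balls $D\times C$ around $(d^\star,0)$, and is real for real $d$.
\item Suppose also that $\Dif_cR(d^\star,0,0)=0$, and let $P$ be a bounded linear mapping from the real part of $\cU$ to $\cC$. Then the balls can be chosen such that, for real $d\in D$, the mapping $P\Xi(d,\cdot)$ has Lipschitz constant at most $1/4$ and exactly one fixed point $c(d)\in C$. It satisfies $\|c(d)\|\le K\|d-d^\star\|$.
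\end{enumerate}
\end{proposition}
\begin{proof}
Regard all spaces as real and apply the $C^k$ or the Gevrey implicit mapping theorem. The derivative $\Dif_d\Xi=-(\Dif_\xi R)^{-1}\Dif_dR$ is complex linear, so $\Xi$ is holomorphic in $d$. The implicit mapping theorem also applies in the real subspaces, and uniqueness shows that $\Xi$ is real there.

In (2), we have $\Dif_c\Xi(d^\star,0)=0$, which gives the Lipschitz bound on small balls. Shrink $D$ until $\|P\Xi(d,0)\|\le K\|d-d^\star\|$ is below a quarter of the radius of $C$. The contraction principle then applies on the closed ball of half that radius.
\end{proof}

\subsection{Sparse interpolation and quadrature}
The arguments in this subsection are variants of those in \cite{CCS15,CD15}, and the cancellation of linear terms in the quadrature is taken from \cite{ZS20}. We give proofs because we need to mix three kinds of smoothness. All mappings take values in a Banach space. They and their partial derivatives are assumed continuous in the product topology.

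We treat two tasks together. In \emph{interpolation}, we approximate $\Phi$ uniformly by a piecewise polynomial, and set $q=p$. In \emph{quadrature}, we approximate the integral of $\Phi$ with respect to a given product probability measure, and set $q=p/2$. A \emph{rule} is a linear method for the task that uses finitely many values of $\Phi$.

\begin{lemma}\label{lem:newton}
For $0<p<1$, there are $\varepsilon\in(0,e^{-1}]$ and $K$ with the following property. Let $\ell\ge1$, $\tau\in(0,1)$, and let $\gamma\in\ell^p$ be non-negative with $\sum_j\gamma_j\le\varepsilon$. Set $S=\sum_j\gamma_j^p$ and $\Sigma=K\exp(KS^{1/(1-p)})$. Then there is a rule with at most $\Sigma\tau^{-q}$ nodes whose error is at most $M(\Sigma\tau^{1-q}+e^{-\ell})$ for every $\Phi$ on $\square$ with
\[
 \|\partial^\alpha\Phi\|\le M|\alpha|!\,\gamma^\alpha\qquad\text{for }|\alpha|\le\ell .
\]
\end{lemma}
\begin{proof}
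For each $j$, choose distinct nodes $t_{j,0},t_{j,1},\ldots$ in $[-\frac12,\frac12]$. For quadrature, let $t_{j,0}$ be the mean of $y_j$. Let $\Delta_\alpha\Phi$ be the tensor product divided difference of $\Phi$ at the nodes $t_{j,0},\dots,t_{j,\alpha_j}$, multiplied by $\prod_j\prod_{i<\alpha_j}(y_j-t_{j,i})$. It uses at most $2^{|\alpha|}$ values, and the Hermite--Genocchi formula gives
\[
 \|\Delta_\alpha\Phi\|\le Ma_\alpha,\qquad a_\alpha=\frac{|\alpha|!}{\alpha!}\gamma^\alpha .
\]
Apply Newton's formula with remainder of order $\ell$ in $y_1$. Expand its term of degree $i<\ell$ with remainder of order $\ell-i$ in $y_2$, and so on. This produces one remainder for each $\alpha$ with $|\alpha|=\ell$, and it is bounded by $Ma_\alpha$. Hence
\[
 \Big\|\Phi-\sum_{|\alpha|<\ell}\Delta_\alpha\Phi\Big\|\le M\sum_{|\alpha|=\ell}a_\alpha\le M\varepsilon^\ell .
\]
This holds first at points with $y_j=t_{j,0}$ for all large $j$, and then everywhere by continuity.

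For interpolation, let $A$ be the set of all multi-indices. For quadrature, let $A$ consist of those with no entry equal to one; the other terms have integral zero. Correspondingly, let $g(x)=\sum_i(x^i/i!)^q$, where $i=1$ is omitted for quadrature. In both cases, $g(x)\le1+Kx^p$ for $0\le x\le1$. Since $x^i/i!\le2^{-i}e^{2x}$, we also have $g(x)\le Ke^{2qx}$. Thus $\log g(x)\le K_0(x^p+x)$ for all $x\ge0$.

Define $\kappa$ by $\kappa^q=2e^2$. From $n!\le n^n$, we obtain
\[
 \sum_{\alpha\in A,\,|\alpha|=n}2^na_\alpha^q\le e^{-2n}\prod_jg(\kappa n\gamma_j)
 \le\exp\big(-2n+K_0\kappa^pn^pS+K_0\kappa\varepsilon n\big).
\]
Choose $\varepsilon\le1/(2K_0\kappa)$. Young's inequality gives $K_0\kappa^pn^pS\le n/2+KS^{1/(1-p)}$, so that $\sum_{\alpha\in A}2^{|\alpha|}a_\alpha^q\le\Sigma$. Now keep the terms with $\alpha\in A$, $|\alpha|<\ell$ and $a_\alpha>\tau$. They use at most $\Sigma\tau^{-q}$ values, and the discarded $a_\alpha\le\tau$ with $\alpha\in A$ sum to at most $\Sigma\tau^{1-q}$.
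\end{proof}

\begin{proposition}\label{prop:sparse}
Let $0<\tilde p\le p<1$ and $s\ge1$ with $s\tilde p<1$. Let $\gamma\in\ell^p$ and $\tilde\gamma\in\ell^{\tilde p}$ be non-negative, and let $k\ge1$, $\mu\ge0$ and
\[
 0<r<\min\{1/q-1,\;k/\mu\},
\]
where $k/0=\infty$. Then, for every $N$, there is a rule with at most $N$ nodes whose error is at most $KMN^{-r}$ for every $\Phi(y,z,t)$ on $\square\times\square\times[-\frac12,\frac12]^\mu$ with
\begin{equation}\label{eq:mixed}
 \|\partial_y^\alpha\partial_z^\beta\partial_t^\lambda\Phi\|
 \le M|\alpha|!\,(|\beta|!)^s\gamma^\alpha\tilde\gamma^\beta
 \qquad\text{for all }\alpha,\beta\text{ and }|\lambda|\le k .
\end{equation}
\end{proposition}
\begin{proof}
First let $\mu=0$ and fix $\ell$. For $|\beta|\le\ell$, we have $(|\beta|!)^s\le|\beta|!\,\ell^{(s-1)|\beta|}$. The derivative bounds of Lemma~\ref{lem:newton} therefore hold in $(y,z)$ with the weights $(\gamma,w)$, where $w=\ell^{s-1}\tilde\gamma$. We make these weights small by subdivision.

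Set $T=1+\sum_jw_j^{\tilde p}$ and $\delta=(\varepsilon/(2T))^{1/(1-\tilde p)}$. Whenever $w_j>\delta$, cut the range of $z_j$ into $\lceil w_j/\delta\rceil$ equal parts. The logarithm of the number of cells is at most
\[
 \sum_{w_j>\delta}\log(2w_j/\delta)\le K\delta^{-\tilde p}T\le KT^{1/(1-\tilde p)} .
\]
After a cell is rescaled to $\square$, the new weights $w'_j\le\min\{w_j,\delta\}$ satisfy
\[
 \sum_jw'_j\le\delta^{1-\tilde p}T=\frac\varepsilon2,\qquad
 \sum_j(w_j')^p\le\delta^{p-\tilde p}T\le KT^{(1-p)/(1-\tilde p)} .
\]
Subdivide in $y$ in the same way, with $p$ in place of $\tilde p$; this subdivision does not depend on $\ell$. Since $s\tilde p<1$,
\[
 T^{1/(1-\tilde p)}\le K\ell^{(s-1)\tilde p/(1-\tilde p)}=o(\ell).
\]
Thus the number of cells and the constant $\Sigma$ are both $e^{o(\ell)}$. A product measure conditioned on a cell is again a product measure. Lemma~\ref{lem:newton} with $\tau=e^{-\ell}$, applied on every cell, gives $e^{q\ell+o(\ell)}$ nodes and the error $Me^{-(1-q)\ell+o(\ell)}$. This proves the case $\mu=0$.

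For $\mu\ge1$, let $I_l$ be tensor product interpolation in $t$ of degree $k-1$ on $2^{l\mu}$ congruent subcubes, and let $I_{-1}=0$. For fixed $t$, the mapping $(I_l-I_{l-1})\Phi$ satisfies the hypothesis of the first case with $KM2^{-lk}$ in place of $M$. For $l\le n=\lfloor\mu^{-1}\log_2N\rfloor$, apply to it the rule with $\lfloor N2^{-l\mu}\rfloor$ nodes, and sum over $l$. For quadrature, integrate the result exactly in $t$. This uses $O(N\log N)$ values, with an error of at most
\[
 KM\Big(2^{-nk}+\sum_{l\le n}2^{-lk}(N2^{-l\mu})^{-r}\Big)\le KMN^{-r}.
\]
The logarithm is absorbed by starting from a slightly larger $r$.
\end{proof}

\section{Elliptic PDEs with non-analytic nonlinearities}\label{sec:PDE}
\subsection{Problem formulation}
Let $G\subset\R^m$, $m\ge1$, be a bounded $C^{2,\theta}$-domain. Fix a bounded open interval $I\subset\R$ and a bounded open set $O\subset\Cx^m\times\Cx^m\times\Cx^{m\times m}_{\mathrm{sym}}$. We consider functions $\fF\colon I\times O\to\Cx$ whose derivatives $\partial_\zeta^l\fF$ in the first variable are continuous, and holomorphic on $O$. The Banach space $\cF$ consists of those for which
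\begin{equation}\label{eq:norms}
 \max_{l\le k+1}\sup|\partial_\zeta^l\fF|
 \qquad\text{or, respectively,}\qquad
 \sup_{l\ge0}\frac{\sup|\partial_\zeta^l\fF|}{\digamma^l(l!)^s}
\end{equation}
is finite. Here $k\ge1$, $s\ge1$ and $\digamma>0$ are fixed, and only the derivatives occurring in the norm need exist. We call $\fF$ real if it is real at real arguments, and write $\fF[u]=\fF(u,x,\nabla u,\nabla^2u)$.

The data are the pairs $d=(V,\fF)\in\cD=C^{2,\theta}(\oG;\Cx^m)\times\cF$. For real data and a fixed $g\in C^{2,\theta}(\partial G)$, we study
\begin{equation}\label{eq:PDE}
 \fF[u]=0\quad\text{in }V(G),\qquad u\circ V=g\quad\text{on }\partial G ,
\end{equation}
together with the output functionals
\begin{equation}\label{eq:QoI}
 Q=\int_{V(G)}\fQ[u]\dd x,\qquad\fQ\in\cF .
\end{equation}
We set $\cU=\{\xi\in C^{2,\theta}(\oG;\Cx):\xi|_{\partial G}=0\}$ and $\cR=C^{0,\theta}(\oG;\Cx)$.

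\begin{assumption}\label{ass:regular}
The real function $u^\star\in C^{2,\theta}(\oG)$ solves \eqref{eq:PDE} for the real data $d^\star=(\Id,\fF^\star)$, and $(u^\star,x,\nabla u^\star,\nabla^2u^\star)\in I\times O$ on $\oG$. The linearisation
\[
 Lh=A:\nabla^2h+B\cdot\nabla h+B_0h
\]
of $\fF^\star[\,\cdot\,]$ at $u^\star$ is uniformly elliptic and injective on $\cU$. The critical set $Z=\{x\in\oG:\nabla u^\star(x)=0\}$ does not meet $\partial G$. Moreover, one of the following holds.
\begin{itemize}
\item[(M)] The space $\cF$ carries the first norm in \eqref{eq:norms}, and $\nabla^2u^\star$ is invertible on $Z$. Then $Z=\{x_1,\dots,x_\mu\}$ with $\mu\ge0$.
\item[(G)] The space $\cF$ carries the second norm in \eqref{eq:norms}.
\end{itemize}
\end{assumption}

In what follows, partial holomorphy is of class $C^k$ in case (M) and of Gevrey class $s$ in case (G).

We recall three facts from Schauder theory \cite[Theorem~6.15, Lemmas~6.18 and~17.16]{GT}.
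\begin{itemize}
\item[(S1)] A uniformly elliptic operator with real $C^{0,\theta}(\oG)$ coefficients that is injective on $\cU$ is an isomorphism from $\cU$ to $\cR$.
\item[(S2)] If $h\in C^2(G)\cap C(\oG)$, $Lh=0$ and $h|_{\partial G}=0$, then $h\in\cU$.
\item[(S3)] We have $u^\star\in C^{3,\theta}_{\mathrm{loc}}(G)$, and $u^\star\in C^\infty(G)$ in case (G).
\end{itemize}
By (S1) and (S2), $L$ is an isomorphism for both H\"older exponents $\theta$ and $\theta/2$. Apply the ordinary implicit mapping theorem to the equation for $u\circ V$. For real $d$ near $d^\star$, it gives a solution $u_d$ of \eqref{eq:PDE} such that $u_d\circ V\in C^{2,\theta}(\oG)$ is a $C^1$ function of $d$. It is the only solution whose pullback lies in a fixed $C^{2,\theta/2}$-neighbourhood of $u^\star$.

\subsection{Level set coordinates}
Choose $\phi\in C_c^\infty(G;[0,1])$ with $\phi=1$ near $Z$. In case (M), take $\phi=\sum_i\phi_i$, where $\phi_i=1$ near $x_i$ and the supports are small and disjoint. Choose also $\tilde\phi\in C_c^\infty(G;[0,1])$ with $\tilde\phi=1$ near $\supp\phi$, and a smooth vector field $v_0$ on $\R^m$ that is uniformly close to $\nabla u^\star$ on $\oG$. Set
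\[
 v=\tilde\phi\nabla u^\star+(1-\tilde\phi)v_0,\qquad\omega=\phi+v\cdot\nabla u^\star .
\]
Then $v\in C^{2,\theta}(\oG)$ by (S3), and $v\cdot\nabla u^\star>0$ on $\oG\setminus Z$. Thus $\omega\in C^{1,\theta}(\oG)\cap C^2(G)$ is positive on $\oG$.

The coordinate mappings will belong to a space $\cX$. In case (G), we take $\cX=C^{2,\theta}(\oG;\Cx^m)$. In case (M), we allow the loss of one derivative at the critical points and take
\[
 \cX=\{X\in C^{1,\theta}(\oG;\Cx^m):v_lX\in C^{2,\theta}(\oG;\Cx^m)\text{ for }l=1,\dots,m\}
\]
with its natural norm. The first lemma splits a variation of the solution into a displacement of the level sets and a remainder.

\begin{lemma}\label{lem:division}
Let $\cC$ be the real span of $\phi_1,\dots,\phi_\mu$ in case \textup{(M)}, and the real part of $\cU$ in case \textup{(G)}. There are bounded linear mappings $P\colon\cU\to\cC+\mathrm{i}\cC$ and $E\colon\cU\to\cX$, which preserve real elements, such that
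\begin{equation}\label{eq:split}
 \omega\xi=P\xi-E\xi\cdot\nabla u^\star,\qquad E\xi|_{\partial G}=0 .
\end{equation}
We have $P\xi=\sum_i\xi(x_i)\phi_i$ in case \textup{(M)}, and $P\xi=\phi\xi$, $E\xi=-\xi v$ in case \textup{(G)}.
\end{lemma}
\begin{proof}
Case (G) is immediate. In case (M), $\eta=\nabla u^\star(x)$ is a $C^{2,\theta}$-coordinate system near $x_i$ by (S3). We let it range over a closed ball around $0$ and assume that it covers a neighbourhood of $\supp\phi_i$. Write $\xi$ in these coordinates, let $\rho$ be the remainder of its second order Taylor polynomial at $0$, and put
\[
 Y_i(\eta)=\nabla\xi(0)+\tfrac12\nabla^2\xi(0)\eta+\rho(\eta)\frac{\eta}{|\eta|^2}.
\]
Then $\xi=\xi(x_i)+Y_i\cdot\eta$.

On the annulus $\frac12\le|\eta|\le2$, the function $\rho(t\,\cdot)$ has $C^{2,\theta}$-norm at most $Kt^{2+\theta}\|\xi\|_\cU$ for small $t>0$. Multiply $\rho$ by a function that is smooth away from $0$ and homogeneous of degree $-j$, where $j\in\{0,1\}$. The product satisfies the same bound with $t^{2+\theta-j}$, and hence lies in $C^{2-j,\theta}$ near $0$. Indeed, for $|\eta'|\le|\eta|$, the H\"older quotient of its derivatives of order $2-j$ is bounded by the estimate on the annulus if $|\eta-\eta'|\le|\eta|/2$, and by the pointwise bound $K|\eta|^\theta\|\xi\|_\cU$ otherwise.

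Therefore $Y_i\in C^{1,\theta}$ and $\eta_lY_i\in C^{2,\theta}$, with norms at most $K\|\xi\|_\cU$. Since $v=\eta$ on $\supp\phi_i$, we obtain $\phi_iY_i\in\cX$. Now $E\xi=-\xi v-\sum_i\phi_iY_i$ satisfies \eqref{eq:split}.
\end{proof}

For $c\in\cC$ and $\chi\in\cX$ near $\Id$ with Jacobian matrix $J$, define
\begin{equation}\label{eq:jet}
 \begin{gathered}
 w_c=u^\star+c,\qquad\mathbf q=J^{-\mathsf T}\nabla w_c,\\
 \mathbf H=J^{-\mathsf T}\Big(\nabla^2w_c-\sum_l\mathbf q_l\nabla^2\chi_l\Big)J^{-1},
 \end{gathered}
\end{equation}
and set $R_0(\fF,\chi,c)=\fF(w_c,\chi,\mathbf q,\mathbf H)$.

\begin{lemma}\label{lem:pullback}
The mapping $R_0$ takes values in $\cR$ and is partially holomorphic, with holomorphic variable $(\fF,\chi)$, for $\fF$ in any ball of $\cF$ and $(\chi,c)$ in a fixed neighbourhood of $(\Id,0)$. For real $\chi$, the function $u=w_c\circ\chi^{-1}$ is bounded in $C^{2,\theta}(\chi(\oG))$, uniformly on this neighbourhood, and $R_0(\fF,\chi,c)=\fF[u]\circ\chi$.
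\end{lemma}
\begin{proof}
Second derivatives of $\chi$ enter \eqref{eq:jet} only through the products $\partial_nw_c\,\partial_{ij}\chi$. We claim that these belong to $C^{0,\theta}(\oG)$ and are bounded linear functions of $\chi\in\cX$. This is clear in case (G). In case (M), we have away from $Z$
\[
 v_l\,\partial_{ij}\chi=\partial_{ij}(v_l\chi)-\partial_iv_l\,\partial_j\chi-\partial_jv_l\,\partial_i\chi-\chi\,\partial_{ij}v_l ,
\]
and the right-hand side lies in $C^{0,\theta}(\oG)$. The difference $\nabla w_c-v$ vanishes on a fixed neighbourhood of $Z$. Hence
\[
 \partial_nw_c=v_n+\sum_l\frac{(\partial_nw_c-v_n)v_l}{|v|^2}\,v_l
\]
is a combination of the $v_l$ with $C^{0,\theta}$ coefficients that are affine in $c$. This proves the claim. As $C^{0,\theta}(\oG)$ is a Banach algebra, the tuple $\mathbf j=(w_c,\chi,\mathbf q,\mathbf H)$ is holomorphic in $\chi$ and affine in $c$, with values in $C^{0,\theta}(\oG)$. Its first entry is real and independent of $\chi$.

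The smoothness of $(\fF,\mathbf j)\mapsto\fF\circ\mathbf j$ is standard, cf.\ \cite{LO99}, and we recall the argument. By Cauchy's estimates, $\fF$ is $C^{k+1}$, or $s$-Gevrey, jointly in all real variables on a compact neighbourhood of the nominal range of $\mathbf j$, with bounds proportional to $\|\fF\|_\cF$. For $f\in C^1$ there, the mean value theorem gives $\|f\circ\mathbf j\|_{C^{0,\theta}}\le K\|f\|_{C^1}$ and
\[
 \|f\circ\mathbf j-f\circ\mathbf j'\|_{C^{0,\theta}}
 \le K\|f\|_{C^1}\|\mathbf j-\mathbf j'\|_{C^{0,\theta}}+K\varpi(\|\mathbf j-\mathbf j'\|_\infty),
\]
where $\varpi$ is the modulus of continuity of $\nabla f$. By Taylor's formula, the derivative of order $n\le k$ in $\mathbf j$ is therefore multiplication by $(\nabla^n\fF)\circ\mathbf j$, and it is continuous. For $n<k$, it is Lipschitz in $\mathbf j$, uniformly for $\|\fF\|_\cF\le1$. Linearity in $\fF$ now gives joint $C^k$ regularity. In case (G), the derivative of order $n$ is bounded by $K^{n+1}((n+1)!)^s$, which is an $s$-Gevrey bound. Finally, the first derivative is complex linear in $\fF$ and in the last three entries of $\mathbf j$. Composition proves the first assertion.

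A real $\chi$ near $\Id$ extends to a $C^1$-diffeomorphism of $\R^m$ near the identity. The chain rule gives $\nabla u\circ\chi=\mathbf q$, and $\nabla^2u\circ\chi=\mathbf H$ wherever $\chi$ is $C^2$. This excludes at most finitely many points, and $\mathbf H$ is H\"older continuous across them. The second assertion follows.
\end{proof}

\subsection{Residual operator equation}
Let $\cH V$ be the harmonic function in $G$ with the boundary values of $V$. The operator $\cH$ is bounded on $C^{2,\theta}(\oG)$, and $\cH\Id=\Id$. We define
\begin{equation}\label{eq:residual}
 R(d,\xi,c)=R_0(\fF,\cH V+E\xi,c)+L(P\xi-c).
\end{equation}
The last term makes the equation $R=0$ solvable for every small $c$, and it vanishes when $c=P\xi$.

\begin{lemma}\label{lem:linear}
At $(d^\star,0,0)$, we have $R=0$ and $\Dif_cR=0$. Moreover, $\Dif_\xi R[\xi]=L(\omega\xi)$ there, and this is an isomorphism from $\cU$ to $\cR$.
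\end{lemma}
\begin{proof}
Since $R_0(\fF^\star,\Id,c)=\fF^\star[u^\star+c]$, the first two assertions are clear. Let $X\in\cX$ and $h=X\cdot\nabla u^\star$. Consider a point of $G$ near which $X$ is $C^2$. By \eqref{eq:jet} and (S3), the derivative of $\mathbf j$ at $(\Id,0)$ in the direction $X$ equals
\[
 (X\cdot\nabla)(u^\star,x,\nabla u^\star,\nabla^2u^\star)-(h,0,\nabla h,\nabla^2h).
\]
As $\fF^\star[u^\star]=0$, the chain rule yields
\begin{equation}\label{eq:identity}
 \Dif_\chi R_0[X]=X\cdot\nabla\big(\fF^\star[u^\star]\big)-Lh=-L(X\cdot\nabla u^\star).
\end{equation}
With \eqref{eq:split}, this gives $\Dif_\xi R[\xi]=L(\omega\xi)$ outside a finite set, and in all of $G$ by continuity. Now
\[
 L(\omega\xi)=\omega A:\nabla^2\xi+(2A\nabla\omega+\omega B)\cdot\nabla\xi+(L\omega)\xi .
\]
Although $\omega$ need not be $C^2$ up to the boundary, \eqref{eq:identity} with $X=v$ shows that $L\omega=L\phi-\Dif_\chi R_0[v]\in C^{0,\theta}(\oG)$. The operator is thus uniformly elliptic with $C^{0,\theta}(\oG)$ coefficients. If $L(\omega\xi)=0$, then $\omega\xi\in\cU$ by (S2), and so $\xi=0$. We conclude by (S1).
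\end{proof}

\subsection{Regularity of the data-to-solution mapping}
By Lemmas~\ref{lem:pullback} and~\ref{lem:linear}, Proposition~\ref{prop:ift} applies to \eqref{eq:residual}. With its implicit mapping $\Xi$, we set
\[
 \chi(d,c)=\cH V+E\,\Xi(d,c),\qquad\Gamma(d,c)=P\,\Xi(d,c).
\]

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:regular}, there are balls $D\subset\cD$ around $d^\star$ and $C\subset\cC$ around $0$ on whose product $\chi$ and $\Gamma$ are partially holomorphic, and such that the following holds for all real $d\in D$.
\begin{enumerate}
\item The mapping $\Gamma(d,\cdot)$ has Lipschitz constant at most $1/4$ and a unique fixed point $c(d)\in C$. The mapping $\chi(d,c(d))$ is a diffeomorphism from $G$ onto $V(G)$, and
\begin{equation}\label{eq:main}
 u_d\circ\chi\big(d,c(d)\big)=u^\star+c(d).
\end{equation}
\item Every output functional \eqref{eq:QoI} of $u_d$ has the form $Q=\cQ(d,c(d))$, where $\cQ$ is partially holomorphic with bounds proportional to $\|\fQ\|_\cF$.
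\item In case \textup{(M)}, write $c(d)=\sum_ic_i(d)\phi_i$. Then $u_d$ has exactly $\mu$ critical points, and its critical values are $u^\star(x_i)+c_i(d)$. In particular, if $\mu=0$, then $\chi$ and $Q$ are holomorphic functions of the data.
\item There are $\eta_j\in\cC$, independent of $d$, such that
\[
 c(d)\in\Big\{c[z]=\sum_jz_j\eta_j:z\in\square\Big\}\subset C .
\]
In case \textup{(M)}, only $\eta_1,\dots,\eta_\mu$ are non-zero. In case \textup{(G)}, we have $\|\eta_j\|=O(j^{-n})$ for every $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
We shrink $D$ whenever necessary.

(1) The assertions on $\Gamma$ are those of Proposition~\ref{prop:ift}. Write $c=c(d)$ and $\chi=\chi(d,c)$. Both $\chi$ and $V$ extend to diffeomorphisms of $\R^m$ near the identity, and they agree on $\partial G$. Their degrees on $G$ thus coincide, so that $\chi(G)=V(G)$. At the fixed point, the last term in \eqref{eq:residual} vanishes. By Lemma~\ref{lem:pullback}, $u=w_c\circ\chi^{-1}$ solves \eqref{eq:PDE}. As $d\to d^\star$, the function $u\circ V$ stays bounded in $C^{2,\theta}$ and tends to $u^\star$ uniformly, hence also in $C^{2,\theta/2}$. Local uniqueness gives $u=u_d$.

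(2) Take $\cQ(d,c)=\int_GR_0(\fQ,\chi(d,c),c)\det J\dd x$ and use Lemma~\ref{lem:pullback}.

(3) The gradient of $u^\star$ is bounded away from zero on the supports of the $\nabla\phi_i$. For small $c$, the critical points of $w_c$ are therefore $x_1,\dots,x_\mu$, and \eqref{eq:main} gives the claim.

(4) In case (M), take $\eta_i=\delta\phi_i$ with a small $\delta>0$ and use $\|c(d)\|\le K\|d-d^\star\|$.

In case (G), put $\xi=\Xi(d,c(d))$, so that $c(d)=\phi\xi$. By \eqref{eq:main}, $t=\xi(x)$ solves the scalar equation
\[
 u^\star(x)+\phi(x)t-u_d\big(\cH V(x)-t\,v(x)\big)=0 .
\]
The derivative of the left-hand side in $t$ equals $\phi+v\cdot\mathbf q$ at this solution. It is uniformly close to $\omega$, and hence bounded away from zero. On compact subsets of $G$, the functions $u^\star$, $v$, $\cH V$ and $u_d$ have derivatives of every order that are bounded uniformly for $d$ near $d^\star$. For $u_d$, this follows by differentiating \eqref{eq:PDE} and using interior Schauder estimates. Implicit differentiation gives such bounds for $\xi$ near $\supp\phi$. Thus the functions $c(d)$ are supported in $\supp\phi$ and are uniformly bounded in every $C^n$.

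Let $(\varphi_j)$ be the real trigonometric basis of a cube containing $\oG$, ordered by frequency. Then $c(d)=\sum_j\hat c_j(d)\,\tilde\phi\varphi_j$, and $\|\tilde\phi\varphi_j\|_\cC\le Kj^3$. Let $\beta_j$ be the supremum of $|\hat c_j(d)|$ over the real $d\in D$. It is bounded by $K_nj^{-n}$ for every $n$, and also by a constant times the radius of $D$. Set $\eta_j=2\beta_j\tilde\phi\varphi_j$. By dominated convergence, $\sum_j\|\eta_j\|$ tends to zero with the radius of $D$. This gives both inclusions.
\end{proof}

\begin{remark}\label{rem:derivative}
In case (M), the derivative of the $i$th critical value at $d^\star$ in the direction $(\dot V,\dot\fF)$ is $u'(x_i)$, where
\[
 Lu'=-\dot\fF[u^\star]\quad\text{in }G,\qquad u'=-\dot V\cdot\nabla u^\star\quad\text{on }\partial G .
\]
To see this, differentiate $R=0$ and use \eqref{eq:identity}. It follows that $u'=\omega\dot\xi-\cH\dot V\cdot\nabla u^\star$ solves this problem, and $u'(x_i)=\dot\xi(x_i)=\dot c_i$.
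\end{remark}

\begin{remark}
The Morse condition in (M) is open, and it is also dense. Indeed, polynomials are dense in $\cR$ for the $C^{0,\theta/2}$-norm. Hence there is a finite-dimensional space $\Pi$ of real polynomials such that $f\mapsto\nabla L^{-1}f(x)$ maps $\Pi$ onto $\R^m$ for every $x\in Z$. Let $u_f$ be the solution for the data $(\Id,\fF^\star+f)$. The $C^1$ mapping $(x,f)\mapsto\nabla u_f(x)$ is a submersion near $Z\times\{0\}$. Sard's theorem, applied to the projection of its zero set onto $\Pi$, shows that $u_f$ is a Morse function for almost every small $f$.
\end{remark}

\section{Dimension-independent convergence rates}\label{sec:UQ}
\subsection{Parametric domain and nonlinearity}
We now pose \eqref{eq:PDE} over a bounded $C^{2,\theta}$ reference domain $\hat G$, with the data
\[
 (V[y],\fF[y])=d_0+\sum_{j\ge1}y_jd_j,\qquad y\in\square .
\]

\begin{assumption}\label{ass:param}
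The $d_j$ are real, and $\gamma=(\|d_j\|_\cD)_{j\ge1}\in\ell^p$ for some $0<p<1$. Every $V[y]$ is a $C^{2,\theta}$-diffeomorphism from the closure of $\hat G$ onto the closure of a domain $G[y]$. There are solutions $u[y]$ of \eqref{eq:PDE} such that $u[y]\circ V[y]$ is continuous in $y$ with values in $C^{2,\theta}$. Each $u[y]$ satisfies Assumption~\ref{ass:regular} on $G[y]$, either always with (M) or always with (G).
\end{assumption}

No smallness of $\gamma$ is assumed. In case (M), the number $\mu$ is locally constant in $y$, and hence constant.

Given $y^\star\in\square$, we apply Section~\ref{sec:PDE} with $G=G[y^\star]$ and $u^\star=u[y^\star]$. Relative to this domain, the data are
\begin{equation}\label{eq:local}
 \tilde d[y]=\big(V[y]\circ V[y^\star]^{-1},\fF[y]\big)=d^\star+\sum_j(y_j-y^\star_j)\tilde d_j,
\end{equation}
with $\|\tilde d_j\|\le K\gamma_j$. For $y$ in a neighbourhood of $y^\star$, we have $u[y]=u_{\tilde d[y]}$, and both Theorem~\ref{thm:main} and \eqref{eq:cauchy} apply. The set $\square$ is compact. By cutting finitely many coordinate intervals, we can therefore partition it into finitely many boxes, each with its closure in one such neighbourhood. We fix this partition.

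\subsection{Approximation of the solution}
On each box, we apply the interpolation rule of Proposition~\ref{prop:sparse} to
\[
 \Phi(y,z)=\Xi\big(\tilde d[y],c[z]\big).
\]
Every value of $\Phi$ costs one solve of the well-posed equation $R=0$ with real arguments. We use at most $N$ values over all boxes and call the resulting piecewise polynomial $\Phi_N$.

To evaluate the surrogate at $y$, start from $z^0=0$, and let $z^{i+1}\in\square$ minimise $\|c[z]-P\Phi_N(y,z^i)\|_\cC$. Stop after $n=\lceil r\log_2N\rceil$ steps, where $r$ is the desired rate, and set
\[
 \chi_N=\cH V+E\Phi_N(y,z^n),\qquad u_N[y]=\big(u^\star+c[z^n]\big)\circ\chi_N^{-1}.
\]
Here $V$ is the first entry of \eqref{eq:local}, so $\cH V$ is affine in $y$. In case (M), with the maximum norm on $\cC\simeq\R^\mu$, the minimisation only clips $\mu$ numbers to an interval.

\begin{theorem}\label{thm:approx}
Let Assumption~\ref{ass:param} hold and let $0<r<1/p-1$. In case \textup{(M)}, let also $r<k/\mu$. In case \textup{(G)}, the index $s$ is arbitrary. Then, for all large $N$, the function $u_N[y]$ is defined on $G[y]$, and
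\[
 \sup_{y\in\square}\big\|u[y]-u_N[y]\big\|_{C^1(\overline{G[y]})}\le KN^{-r}.
\]
The output functionals \eqref{eq:QoI} of $u[y]$ and $u_N[y]$ differ by at most $K\|\fQ\|_\cF N^{-r}$, uniformly in $y$.
\end{theorem}
\begin{proof}
Rescale a box to $\square$. By \eqref{eq:cauchy} and \eqref{eq:local}, $\Phi$ satisfies \eqref{eq:mixed} with the weights $K\gamma$ in $y$. In case (M), the variables $z_1,\dots,z_\mu$ play the role of $t$. In case (G), there is no variable $t$, and $\tilde\gamma_j=K\|\eta_j\|$. By Theorem~\ref{thm:main}(4), this sequence lies in $\ell^{\tilde p}$ for every $\tilde p>0$, so we may choose $\tilde p<\min\{p,1/s\}$. In both cases, Proposition~\ref{prop:sparse} gives $\sup\|\Phi-\Phi_N\|_\cU\le KN^{-r}$.

Let $c=c(\tilde d[y])$. It is a competitor in each minimisation, again by Theorem~\ref{thm:main}(4). Hence
\[
 \|c[z^{i+1}]-c\|\le2\|P\Phi_N(y,z^i)-c\|\le KN^{-r}+\tfrac12\|c[z^i]-c\| .
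\]
With $\chi=\chi(\tilde d[y],c)$, it follows that
\[
 \|c[z^n]-c\|_\cC+\|\chi_N-\chi\|_\cX\le KN^{-r}.
\]
Since $\chi_N=V$ on $\partial G$, it maps $G$ diffeomorphically onto $G[y]$ for large $N$.

By \eqref{eq:jet}, the pairs $(u_N,\nabla u_N)\circ\chi_N$ and $(u,\nabla u)\circ\chi$ differ by at most $KN^{-r}$. The pair $(u,\nabla u)$ is Lipschitz continuous uniformly in $y$, so replacing $\chi$ by $\chi_N$ in the latter costs at most $KN^{-r}$ as well. This proves the first estimate. The second follows from the Lipschitz continuity of $(\chi,c)\mapsto R_0(\fQ,\chi,c)\det J$.
\end{proof}

\subsection{Quadrature}
Theorem~\ref{thm:approx} bounds the number of solves needed for the mean of $Q$ under any law of $y$, but it leaves a surrogate to be integrated. In case (M), we can instead obtain an ordinary quadrature formula by exchanging $\mu$ parameters for the critical values.

Write $y=(y',y'')$ with $y'=(y_1,\dots,y_\mu)$. Let $y$ have the law $\varrho(y')\dd y'\otimes\pi(\mathrm{d}y'')$. Here $\pi$ is any product probability measure, for example the uniform one, and $\varrho$ is a probability density on $\R^\mu$ supported in $[-\frac12,\frac12]^\mu$.

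\begin{theorem}\label{thm:quad}
Let Assumption~\ref{ass:param} hold with \textup{(M)}, $\mu\ge1$ and $k\ge2$. Suppose that the Jacobian of the critical values with respect to $y'$ is invertible for all $y\in\square$, and that $\varrho$ is $\sigma$-Gevrey on $\R^\mu$ for some $1<\sigma<1/p$. Let
\[
 0<r<\min\{2/p-1,\;(k-1)/\mu\}.
\]
Then, for every $N$, there are nodes $y^{(i)}\in\square$ and weights $W_i\in\R$ such that
\[
 \Big|\mathbb{E}\,Q-\sum_{i=1}^NW_i\,Q[y^{(i)}]\Big|\le K\|\fQ\|_\cF N^{-r}\qquad\text{for all }\fQ\in\cF .
\]
If $\mu=0$, this holds for every product measure, every $k\ge1$ and every $r<2/p-1$.
\end{theorem}
\begin{proof}
For $\mu=0$, apply Proposition~\ref{prop:sparse} to $\cQ(\tilde d[y])$ on every box.

Let $\mu\ge1$, fix $y^\star$, and identify $\cC$ with $\R^\mu$. Denote by $\Theta[y'']\in\cD$ the part of the sum in \eqref{eq:local} with $j>\mu$. Consider the equation
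\[
 \Gamma\Big(d^\star+\sum_{j\le\mu}(y_j-y_j^\star)\tilde d_j+\Theta,\;c\Big)-c=0
\]
near $(y',\Theta,c)=((y^\star)',0,0)$. Since $\Dif_c\Gamma(d^\star,0)=0$, its derivative in $c$ is minus the identity, and its derivative in $y'$ is the Jacobian of the critical values. Proposition~\ref{prop:ift}(1) gives a solution $y'=T(\Theta,c)$ that is partially holomorphic of class $C^k$.

Restrict $c$ to a small cube $C'$ around $0$, and $\Theta$ to a small ball. For real $\Theta$, the determinant of $\Dif_cT$ has a constant sign $\epsilon$. The mapping $T(\Theta,\cdot)$ is injective, because $\Gamma(d,\cdot)$ has only one fixed point. By local uniqueness, $y'=T(\Theta[y''],c(\tilde d[y]))$ for $y$ near $y^\star$. Thus $y^\star$ has a product neighbourhood $U'\times U''$ with $U'\subset T(\Theta[y''],C')$ for all $y''\in U''$.

By compactness, we can split $\varrho$ by a finite $\sigma$-Gevrey partition of unity, and the range of $y''$ into finitely many boxes, so that each resulting piece of the measure is supported in one such neighbourhood. Let $\varrho_0$ be the density of a piece. For $y''$ in its box, the substitution $y'=T(\Theta[y''],c)$ gives
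\[
 \int\varrho_0(y')\,Q[y',y'']\dd y'=\int_{C'}\Phi(y'',c)\dd c,
\]
where
\[
 \Phi(y'',c)=\epsilon\,\varrho_0(T)\,\cQ\big(\tilde d[T,y''],c\big)\det\Dif_cT .
\]
For $|\lambda|\le k-1$, the derivative $\partial_c^\lambda\Phi$ is a finite sum of terms $(\partial^\kappa\varrho_0)(T)\,h$. In each of them, $T$ and $h$ are holomorphic in $\Theta$ and bounded uniformly in $c$. Cauchy's estimates and the composition theorem for Gevrey mappings yield
\[
 |\partial_{y''}^\beta\partial_c^\lambda\Phi|\le K\|\fQ\|_\cF\,(|\beta|!)^\sigma(K\gamma)^\beta .
\]
Apply the quadrature rule of Proposition~\ref{prop:sparse} with $z=y''$, $s=\sigma$, $\tilde p=p$, and smoothness $k-1$ in the rescaled variable $c$. Every value of $\Phi$ is either zero or a multiple of $Q[T,y'']$ with $(T,y'')\in\square$. Neither this point nor the factor depends on $\fQ$. Summing over the pieces completes the proof.
\end{proof}

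The nodes are found by solving \eqref{eq:PDE} with prescribed critical values and with $y'$ as an additional unknown. The Jacobians in the weights are given by Remark~\ref{rem:derivative}.

\subsection{A semilinear model problem}
We turn to an equation of the type considered in \cite{HSS},
\begin{equation}\label{eq:model}
 -\operatorname{div}(a\nabla u)+b\,\fN[y](u)=f\quad\text{in }G[y],\qquad u=0\quad\text{on }\partial G[y].
\end{equation}
Let $a>0$, $b\ge0$ and $f>0$ be real analytic on $\R^m$, and let $V[y]$ be as in Assumption~\ref{ass:param}. Let $\fN[y]=\fN_0+\sum_jy_j\fN_j$ be non-decreasing with $\fN[y](0)=0$. On every bounded interval, the norms \eqref{eq:norms} of the $\fN_j$ are assumed to be $p$-summable. No growth condition is imposed.

\begin{corollary}\label{cor:model}
Problem \eqref{eq:model} has a unique classical solution for every $y$.
\begin{enumerate}
\item If the nonlinearity is $s$-Gevrey, with any $s\ge1$, then Theorem~\ref{thm:approx} holds for every $r<1/p-1$.
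\item If the nonlinearity is $C^{k+1}$ and every $u[y]$ has a single, nondegenerate critical point, then Theorem~\ref{thm:approx} holds for every $r<\min\{1/p-1,k\}$. If moreover $k\ge2$, $\partial_{y_1}V$ points strictly outwards on every $\partial G[y]$, and the law of $y$ is as in Theorem~\ref{thm:quad}, then that theorem holds for every $r<\min\{2/p-1,k-1\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Zero is a subsolution, and the solution for $b=0$ is a supersolution. This gives a non-negative solution in $C^{2,\theta}$, which is unique by the maximum principle. Since $b\,\fN[y]'\ge0$, the linearisation is injective. The solution satisfies a linear equation with the bounded, non-negative zeroth order coefficient $b\,\fN[y](u)/u$ and the positive source $f$. Hopf's lemma thus gives $\nabla u\ne0$ on the boundary.

Uniqueness and the implicit mapping theorem give continuity in $y$. By compactness, $I$ and $O$ can be chosen independently of $y$, so Assumption~\ref{ass:param} holds. In (2), the function $u'$ of Remark~\ref{rem:derivative} for an outward displacement has positive boundary values. If $y_1$ acts on the domain only, then $Lu'=0$, and $u'$ is positive at the critical point by the strong maximum principle. This is the Jacobian condition.
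\end{proof}

In the last assertion of the corollary, $y_1$ is understood to be a pure shape parameter, that is, $\fN_1=0$.

The hypothesis on the critical point holds, for instance, for constant $a$, $b$, $f$ and small perturbations of a ball and of a fixed nonlinearity, in any dimension. On the ball, the strong maximum principle gives $b\,\fN(\max u)<f$, so that $\Delta u<0$. The radial solution therefore has the centre as its only critical point, and this point is nondegenerate. For smooth data and planar domains of positive curvature, see \cite{CC98}. As an illustration, let $p=1/2$ in (2). A $C^2$ nonlinearity then gives every approximation rate below $1$, and a $C^5$ nonlinearity every quadrature rate below $3$.

\subsection{Failure of polynomial chaos}
We finally show that the auxiliary variables are needed. Let $e_n(Q)$ be the error of best $n$-term approximation of $Q$ by tensorised Legendre polynomials in $L^2(\square)$, with the uniform measure.

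\begin{theorem}\label{thm:lower}
Let $1/s<p<1$. There is an instance of \eqref{eq:model} with $m=1$, $a=b=f=1$, $\gamma\in\ell^p$ and a fixed, increasing, $s$-Gevrey nonlinearity $\fN$, such that the total flux
\[
 Q[y]=\int_{G[y]}\big(1-\fN(u[y])\big)\dd x
\]
satisfies $\sup_nn^re_n(Q)=\infty$ for every $r>0$.
\end{theorem}
\begin{proof}
Choose $1/p<\vartheta<s$, and $\beta_j=\beta_1j^{-\vartheta}$ with $\sum_j\beta_j=1$. Let $\hat G=(-1,1)$ and $V[y](x)=\lambda[y]x$, where $\lambda[y]=1+\sum_j\beta_jy_j\in[\frac12,\frac32]$. Let $\mathcal G$ be the Banach space of real functions on $\R$ with finite norm $\|h\|=\sup_l\|h^{(l)}\|_\infty/(l!)^s$.

\emph{Step 1. For every small $h\in\mathcal G$, there is an admissible $\fN$ with $Q=2\tanh\lambda+2h(\lambda)$.} Multiply $h$ by a fixed $s$-Gevrey cut-off function that equals one on $[\frac12,\frac32]$ and is supported in $(\frac14,\frac74)$. Then $F=\tanh+h$ is a diffeomorphism from $(0,\infty)$ onto $(0,1)$. The function
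\[
 \rho(t)=F^{-1}(\sqrt t)-\operatorname{artanh}\sqrt t
\]
is $s$-Gevrey, small in $C^2$, and compactly supported in $(0,1)$. Extend it by zero, and define $U$ on $[0,\tanh^23]$ by $U(0)=0$ and
\[
 U'(t)=\frac1{2\sqrt{1-t}}+\frac1\pi\int_0^\infty\frac{\rho'(t-\tau)}{\sqrt\tau}\dd\tau .
\]
Abel's inversion formula gives
\begin{equation}\label{eq:abel}
 \int_0^t\frac{U'(\tau)}{\sqrt{t-\tau}}\dd\tau=\operatorname{artanh}\sqrt t+\rho(t)=F^{-1}(\sqrt t).
\end{equation}
Set $\fN(U(t))=1-1/(2U'(t))$. For $h=0$, this gives $\fN(\zeta)=\zeta$. For small $h$, the function $\fN(\zeta)-\zeta$ is $s$-Gevrey, small in $C^1$, and zero near $0$. Cutting it off beyond $U(\tanh^22)$, we obtain an increasing $s$-Gevrey function $\fN$ on $\R$.

By construction, $2\int_0^{U(t)}(1-\fN)=t$. The solution of $-u''+\fN(u)=1$ with $u(0)=U(t)$ and $u'(0)=0$ therefore satisfies $(u')^2=t-U^{-1}(u)$. By \eqref{eq:abel}, it first vanishes at $\pm F^{-1}(\sqrt t)$, where $|u'|=\sqrt t$. For $t=F(\lambda)^2$, it is the solution of \eqref{eq:model}, and $Q=-\int u''=2F(\lambda)$.

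\emph{Step 2. One of these functionals has no algebraic rate.} Suppose otherwise. Then a small closed ball of $\mathcal G$ is the union over $l\in\mathbb N$ of the closed sets on which $e_n(Q)\le l\,n^{-1/l}$ holds for all $n$. By Baire's theorem, one of them contains a ball. Taking differences, we find $r>0$ such that $e_{2n}(h\circ\lambda)\le K\|h\|n^{-r}$ for all $h\in\mathcal G$. The functions $\cos(\nu\,\cdot)$ and $\sin(\nu\,\cdot)$ have norm at most $\exp(s\nu^{1/s})$, so that
\begin{equation}\label{eq:baire}
 e_{4n}(e^{\mathrm i\nu\lambda})\le K\exp(s\nu^{1/s})\,n^{-r}\qquad\text{for all }\nu>0 .
\end{equation}

The function $e^{\mathrm i\nu\lambda}=e^{\mathrm i\nu}\prod_je^{\mathrm i\nu\beta_jy_j}$ has norm one, and its orthonormal Legendre coefficients factorise. No function $e^{\mathrm i\tau y_j}$ with $\tau\in[1,2]$ is a polynomial. By compactness, all of their univariate coefficients are bounded in modulus by one number less than one. For large $\nu$, the number of $j$ with $\nu\beta_j\in[1,2]$ is at least a positive multiple of $\nu^{1/\vartheta}$. Hence there is $\delta>0$ such that all squared coefficients of $e^{\mathrm i\nu\lambda}$ are at most $\exp(-\delta\nu^{1/\vartheta})$.

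For $n=\lfloor\exp(\delta\nu^{1/\vartheta})/8\rfloor$, we obtain $e_{4n}(e^{\mathrm i\nu\lambda})^2\ge1/2$. Since $\vartheta<s$, this contradicts \eqref{eq:baire} as $\nu\to\infty$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
For scalar elliptic equations with an uncertain domain and nonlinearity, the loss of analyticity caused by the nonlinearity is carried by the solution near its critical set. For a Morse solution, it is carried by the critical values alone. Treating these quantities as separate variables restores the dimension-independent rates of the holomorphic theory, up to an arbitrarily small loss in the exponent. The Gevrey class implicit mapping theorem is then needed only for variables whose weights decay faster than any power, which is why the index $s$ does not enter the rates.

The results have three limitations. First, the equation must be analytic in $x$, and we use Dirichlet conditions on $C^{2,\theta}$-boundaries without critical points. The rough coefficients, mixed boundary conditions and polygons admitted in \cite{HSS} are not covered. Second, the rates count exact solves, and we have not analysed a spatial discretisation of \eqref{eq:residual}. Third, the quadrature formula needs a Gevrey density for $\mu$ of the parameters. We do not know whether this condition can be dropped.

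\end{document}
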